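# A short proof of the Shi–Ish theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Armstrong and Rhoades proved that the deleted Shi and Ish arrangements of any graph have the same characteristic polynomial, the same number of dominant regions with $c$ ceilings, and the same number of regions with $c$ ceilings and $d$ degrees of freedom. We give a short proof that computes none of these quantities. The first statement is an instance of Foata's fundamental transformation. The third, previously the hardest, follows from the first by letting the graph vary.

## 1. Introduction

Let $K$ be the set of pairs $ij$ with $1\le i<j\le n$, and let $\mathrm{Cox}(n)$ be the arrangement of the hyperplanes $x_i=x_j$ in $\mathbb R^n$. Its regions are called *chambers*. For a graph $G\subseteq K$, put
$$
\begin{aligned}
\mathrm{Shi}(G)&=\mathrm{Cox}(n)\cup\{x_i-x_j=1: ij\in G\},\\
\mathrm{Ish}(G)&=\mathrm{Cox}(n)\cup\{x_1-x_j=i: ij\in G\}.
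\end{aligned}
$$
In either family, $H_e$ denotes the added hyperplane indexed by $e\in K$.

A region $R$ is *dominant* if it lies in the chamber $x_1>\dots>x_n$. A *wall* of $R$ is the affine span of a facet of $\overline R$. A *ceiling* is a wall that has $R$ and the origin strictly on the same side. The *ceiling set* of $R$ is $\{e\in G: H_e \text{ is a ceiling of } R\}$. The number of *degrees of freedom* $d(R)$ is the dimension of the recession cone $\operatorname{Rec}(R)=\{v: R+v\subseteq R\}$.

**Theorem** (Armstrong–Rhoades [1]). *For all $S\subseteq G\subseteq K$ and all $d$, the arrangements $\mathrm{Shi}(G)$ and $\mathrm{Ish}(G)$ have*

1. *the same characteristic polynomial;*
2. *the same number of dominant regions with ceiling set $S$;*
3. *the same number of regions with ceiling set $S$ and $d$ degrees of freedom.*

Summing over the sets $S$ of size $c$ gives the Main Theorem of [1]. The form above is its known refinement by "ceiling partitions".

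### Previous proofs

Armstrong and Rhoades prove (1) by computing both polynomials with the finite field method and inclusion–exclusion. For (2) and (3) they develop two separate labelings of regions, relying on Athanasiadis and Linusson [3] in the Shi case. They then prove (3) by counting both kinds of labels. The Shi count requires a separate theorem of Rhoades [9], which enumerates nonnesting partitions by block sizes and number of connected components.

Leven, Rhoades and Wilson [8] gave bijective proofs of (2) and (3). They start from the same labelings and use parking functions, rook words, a cycle lemma and labeled Dyck paths. These are the simplest earlier proofs that I know.

### What is new

The theorem is known, and the contribution is the proof. To my knowledge, the following three points are new.

* **Part (1) follows from Foata's transformation** [7]. It turns the equation $x_i-x_j=1$ into $x_1-x_j=i$, for all $i<j$ at once. It also gives the direct bijection between finite field points requested in [1, §5.3, Problem 2].
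* **One argument describes the regions of both families.** The poset descriptions themselves come from [1, 3]. We prove them together by a single greedy construction.
* **Part (3) is deduced from part (1).** No enumeration of regions, and no bijection between Shi and Ish regions, is needed for it.

The deduction uses an expansion of the characteristic polynomial due to Zhang [12], which extends results of [4, 5]. Its proof is short and is included in full.

### Facts used

We write $\chi_{\mathcal A}$ for the characteristic polynomial of $\mathcal A$. Only two results are quoted, and both are in the standard text [11].

* **Finite field method** [2, 6]. If $\mathcal A$ is defined over $\mathbb Z$ and $p$ is a large prime, then $\chi_{\mathcal A}(p)$ is the number of points of $\mathbb F_p^n$ on no hyperplane of $\mathcal A$ reduced modulo $p$.
* **Deletion–restriction.** If $H\notin\mathcal A$, then $\chi_{\mathcal A\cup\{H\}}=\chi_{\mathcal A}-\chi_{\mathcal A^H}$, where $\mathcal A^H$ is the arrangement that $\mathcal A$ induces on $H$.

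We also use two elementary observations.

* **(R)** If a nonempty set is defined by finitely many affine equations and strict inequalities, its recession cone is obtained by dropping the constant terms and making the inequalities weak. (Consider $x+mv$ as $m\to\infty$.)
* **(W)** A hyperplane $H$ of an arrangement is a wall of a region $R$ if and only if some region is separated from $R$ by $H$ alone. (Cross the facet at a generic point. Conversely, join the two regions by a segment.)

The proof of the theorem occupies Sections 2–5.

## 2. The characteristic polynomials agree

Let $p>n$ be a large prime. A *word* is an ordering $w_0w_1\cdots w_{p-1}$ of $[p]=\{1,\dots,p\}$ with $w_0=1$.

**Lemma 1.** *There is a bijection $w\mapsto w'$ of the set of words such that, for all $i<j$,*
$$j\text{ immediately follows }i\text{ in }w\iff w'_i=j.$$

*Proof.* Cut an ordering $w$ of $[p]$ after each letter that exceeds all later letters, and read the pieces as the cycles of a permutation $\sigma$. This is Foata's bijection from orderings to permutations. Its inverse writes each cycle with its largest letter last and lists the cycles by decreasing largest letter.

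The first piece ends in $p$, so $w_0=1$ if and only if $\sigma(p)=1$. Hence
$$w'=\sigma(p)\,\sigma(1)\cdots\sigma(p-1)$$
defines a bijection on words. For $i<j$, we have $\sigma(i)=j$ if and only if $j$ immediately follows $i$ in $w$, because either condition prevents $i$ from being the last letter of its piece. ∎

For example, $w=147\,|\,36\,|\,25$ gives $\sigma=(1\,4\,7)(3\,6)(2\,5)$ and $w'=1456723$. On both sides the relevant pairs $ij$ are $14,25,36,47$.

**Proof of (1).** A word $w$ and an element $z\in\mathbb F_p$ determine a point $x\in\mathbb F_p^n$ by
$$x_j=z-r\qquad\text{where } w_r=j.$$
This point has distinct coordinates. Every point with distinct coordinates arises exactly $(p-n)!$ times, since it determines $z=x_1$ and the positions of the letters $1,\dots,n$. For $ij\in K$,
$$
\begin{aligned}
x_i-x_j=1&\iff j\text{ immediately follows }i\text{ in }w,\\
x_1-x_j=i&\iff w_i=j.
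\end{aligned}
$$
There is no wrap-around in the first equivalence because $j\neq w_0$. By Lemma 1, equally many points avoid $\mathrm{Shi}(G)$ and $\mathrm{Ish}(G)$. So the two characteristic polynomials agree at all large primes, and are equal. ∎

## 3. The characteristic polynomial records degrees of freedom

Call an arrangement in $\mathbb R^n$ *full* if all its hyperplanes have the form $x_i-x_j=c$ and every pair $ij\in K$ occurs at least once. Both $\mathrm{Shi}(G)$ and $\mathrm{Ish}(G)$ are full. The next lemma and the method of its proof are Zhang's [12].

**Lemma 2.** *If $\mathcal A$ is full, then*
$$\chi_{\mathcal A}(t)=\sum_{R}(-1)^{n-d(R)}\binom{t}{d(R)},$$
*where $R$ runs over the regions of $\mathcal A$. In particular, $\chi_{\mathcal A}$ determines the number of regions with $d$ degrees of freedom, for every $d$.*

*Proof.* Call the right side $F_{\mathcal A}$. For $\mathrm{Cox}(n)$ both sides equal $n!\binom tn$. This settles $n=1$, and we induct on $n$.

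Let $\mathcal A$ be full and let $H\notin\mathcal A$ have the form $x_i-x_j=c$. Using the coordinates other than $x_j$ on $H$, we see that $\mathcal A^H$ is a full arrangement in $\mathbb R^{n-1}$. Its regions are the sets $R\cap H$, where $R$ is a region of $\mathcal A$ that $H$ cuts in two.

Fix such an $R$. Since $\mathcal A$ contains a hyperplane parallel to $H$, the function $x_i-x_j$ is bounded above or below on $R$. So we can write $H=\{\ell=b\}$ with $\ell$ linear and bounded below on $R$. Then $\ell\ge0$ on $\operatorname{Rec}(R)$, and (R) gives
$$
\operatorname{Rec}(R\cap\{\ell>b\})=\operatorname{Rec}(R),\qquad
\operatorname{Rec}(R\cap\{\ell<b\})=\operatorname{Rec}(R\cap H).
$$
Therefore $F_{\mathcal A\cup\{H\}}=F_{\mathcal A}-F_{\mathcal A^H}$, where the sign comes from $\dim H=n-1$.

The polynomial $\chi$ satisfies the same recurrence, and $\chi_{\mathcal A^H}=F_{\mathcal A^H}$ by induction. So adding $H$ to a full arrangement does not change $\chi-F$. This difference is thus the same for $\mathcal A$, for $\mathcal A\cup\mathrm{Cox}(n)$, and for $\mathrm{Cox}(n)$, where it is zero.

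The last assertion holds because the polynomials $\binom td$ are linearly independent. ∎

## 4. Ceilings

We treat both families at once. For $1\le i<n$ put
$$
u_i=x_{a_i}-c_i,\qquad\text{where}\quad (a_i,c_i)=\begin{cases}(i,1)&\text{for Shi},\\ (1,i)&\text{for Ish}.\end{cases}
$$
Then $H_{ij}$ is the hyperplane $x_j=u_i$, and the origin lies on the side $x_j>u_i$.

Fix a chamber $C$. On $C$ the $x_j$ are in a fixed strict order, and so are the $u_i$. Let
$$P_C=\{ij\in K: x_{a_i}>x_j\text{ on }C\},$$
and partially order this set by
$$ij\preceq kl\iff u_i\le u_k\ \text{ and }\ x_l\le x_j\ \text{ on }C.$$
This poset does not depend on $G$. If $ij\notin P_C$, then $x_j>x_{a_i}>u_i$ on $C$, so $H_{ij}$ misses $C$.

**Lemma 3.** *Let $\mathcal A$ be $\mathrm{Shi}$ or $\mathrm{Ish}$. Taking ceiling sets is a bijection from the regions of $\mathcal A(G)$ in $C$ to the antichains of $P_C$ contained in $G$. The region with ceiling set $S$ has recession cone*
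$$\{v\in\overline C: v_{a_i}=v_j\text{ for all }ij\in S\}.$$

*Proof.* Put $Q=G\cap P_C$. A region $R\subseteq C$ is determined by the set
$$I(R)=\{ij\in Q: x_j>u_i\text{ on }R\}.$$
This is an order ideal of $Q$: if $ij\preceq kl\in I(R)$, then $x_j\ge x_l>u_k\ge u_i$ on $R$.

*Every ideal $I$ of $Q$ occurs.* We build a point one coordinate at a time, in the spirit of the Scott–Suppes representation of semiorders [10]. Take the coordinates in the order prescribed by $C$, largest first. A coordinate is *known* once it has been chosen, and $u_k$ is *known* once $x_{a_k}$ is. When it is the turn of $x_j$, let
$$L_j=\max\{u_k:\ kl\in I,\ u_k\text{ is known},\ x_l\text{ is not yet known}\},$$
with $\max\emptyset=-\infty$. Choose $x_j$ greater than $L_j$ but less than every known value of an $x$ or a $u$ that exceeds $L_j$.

Suppose $x_h$ was chosen just before $x_j$. Each $u_k$ in the maximum defining $L_j$ either occurred in the maximum defining $L_h$, or has just become known and equals $x_h-c_k$. In both cases $u_k<x_h$. So $L_j<x_h$, and hence $x_j<x_h$. The resulting point therefore lies in $C$.

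Now let $ij\in Q$, so that $u_i$ is known when $x_j$ is chosen.

* If $ij\in I$, then $u_i\le L_j<x_j$.
* If $ij\notin I$, then $u_i>L_j$. Otherwise some $kl\in I$ would have $u_i\le u_k$ and $x_l\le x_j$, giving $ij\preceq kl$ and $ij\in I$. Hence $x_j<u_i$ by the choice of $x_j$.

So the point lies in a region $R$ with $I(R)=I$.

*Ceilings.* A region separated from $R$ by $H_e$ alone also lies in $C$. By (W) and what we have just proved, $H_e$ is a ceiling of $R$ exactly when $e\in I(R)$ and $I(R)\setminus\{e\}$ is an ideal. So the ceiling set $S$ is the set of maximal elements of $I(R)$. Taking maximal elements is a bijection from the ideals of $Q$ to its antichains.

*Recession cone.* Inside $C$, the region $R$ is defined by
$$x_{a_i}-x_j<c_i\quad(ij\in S),\qquad x_{a_i}-x_j>c_i\quad(ij\in Q\setminus I(R)),$$
since the inequalities for $S$ imply those for the rest of $I(R)$. Apply (R), noting that $v_{a_i}\ge v_j$ already holds on $\overline C$ for every $ij\in Q$. ∎

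## 5. End of the proof

**Proof of (2).** On the dominant chamber $C$, both families have $P_C=K$ and $u_1>u_2>\dots>u_{n-1}$. So in both, $ij\preceq kl$ means $k\le i$ and $j\le l$. The two posets are identical, and Lemma 3 gives (2). ∎

**Proof of (3).** Let $\mathcal A$ be $\mathrm{Shi}$ or $\mathrm{Ish}$. By Lemma 3, the number of regions of $\mathcal A(G)$ with ceiling set $S$ and $d$ degrees of freedom is the same for every $G\supseteq S$. Call it $N_{\mathcal A}(S,d)$.

By (1) and Lemma 2, $\mathrm{Shi}(G)$ and $\mathrm{Ish}(G)$ have equally many regions with $d$ degrees of freedom. That is,
$$\sum_{S\subseteq G}N_{\mathrm{Shi}}(S,d)=\sum_{S\subseteq G}N_{\mathrm{Ish}}(S,d)\qquad\text{for every }G\subseteq K.$$
By induction on $|G|$, the terms with $S\ne G$ agree. Hence so do the terms with $S=G$. ∎

This completes the proof of the theorem.

## 6. Two by-products

Nothing in this section is needed for the theorem.

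### The explicit formula

The product formula of [1, Theorem 5.1] now follows without counting nonnesting partitions. Write $N(S,d)$ for the common value of $N_{\mathrm{Shi}}(S,d)$ and $N_{\mathrm{Ish}}(S,d)$. Call $S$ *admissible* if its pairs have distinct first entries and distinct second entries. Equivalently, $S$ is the arc set of a partition of $[n]$ into $n-|S|$ blocks.

**Corollary 4.** *Let $m=n-|S|$. If $S$ is admissible and $1\le d\le m$, then*
$$N(S,d)=d\,(m-1)!\binom{n-d-1}{m-d},$$
*where $\binom{-1}{0}=1$. Otherwise $N(S,d)=0$.*

*Proof.* Let $g_S(p)$ count the points of $\mathbb F_p^n$ that have distinct coordinates and satisfy $x_1-x_j=i$ for all $ij\in S$. By inclusion–exclusion, $\chi_{\mathrm{Ish}(G)}(p)=\sum_{S\subseteq G}(-1)^{|S|}g_S(p)$ for large primes $p$. Comparing with Lemma 2 and inducting on $|G|$ as before gives
$$(-1)^{|S|}g_S(p)=\sum_d(-1)^{n-d}N(S,d)\binom pd.$$

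If $S$ is not admissible, then $g_S=0$. Otherwise put $k=|S|$. Choosing $x_1$ fixes $k$ further coordinates, and the other $m-1$ take distinct unused values. By Vandermonde's identity and $p\binom{p-1}{d-1}=d\binom pd$,
$$g_S(p)=p\,(m-1)!\binom{p-1-k}{m-1}=(m-1)!\sum_{d=1}^m d\binom{-k}{m-d}\binom pd.$$
Compare coefficients, using $\binom{-k}{m-d}=(-1)^{m-d}\binom{n-d-1}{m-d}$. ∎

### A bijection between finite field points

The following map restricts, for every $G$, to a bijection between the complements of $\mathrm{Shi}(G)$ and $\mathrm{Ish}(G)$ in $\mathbb F_p^n$. This answers [1, §5.3, Problem 2].

**Corollary 5.** *For each prime $p>n$ there is an explicit bijection $x\mapsto y$ of the points of $\mathbb F_p^n$ with distinct coordinates such that, for all $ij\in K$,*
$$x_i-x_j=1\iff y_1-y_j=i.$$

*Proof.* Among the words that represent $x$ in Section 2, take the one whose letters greater than $n$ appear in decreasing order. Let $\sigma$ be its Foata transform, and put
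$$y_j=x_1-\sigma^{-1}(j)\qquad(1\le j\le n).$$
Since $\sigma^{-1}(1)=p$, we have $y_1=x_1$. The stated equivalence then follows from Lemma 1.

The chosen words correspond exactly to the permutations $\sigma$ that satisfy $\sigma(p)=1$ and have at most one letter greater than $n$ in each cycle. Restricting $\sigma^{-1}$ to $[n]$ is a bijection from these permutations to the injections $\iota:[n]\to[p]$ with $\iota(1)=p$. Indeed, the arrows $j\to\iota(j)$ split $[p]$ into cycles inside $[n]$ and paths, possibly trivial, ending at the letters greater than $n$. To recover $\sigma^{-1}$, each path must be closed into its own cycle. Finally, the pairs $(x_1,\iota)$ correspond bijectively to the points $y$ with distinct coordinates. ∎
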